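# Two cubics and a line: a short proof that $W_2$ is a cork of $\mathbf{CP}^2\#8\overline{\mathbf{CP}^2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wakamaki proved that the Akbulut–Yasui cork $W_2$ has an effective embedding in $\mathbf{CP}^2\#8\overline{\mathbf{CP}^2}$. We give a short proof that uses two handle slides and no handle decomposition of a closed manifold. The same argument applies to the Akbulut cork $W_1$, and to $\mathbf{CP}^2\#7\overline{\mathbf{CP}^2}$.

## 1. Introduction

Write $X_n=\mathbf{CP}^2\#n\overline{\mathbf{CP}^2}$. Let $(W_n,f_n)$ be the corks of Akbulut and Yasui [AY]; the first of them is Akbulut's cork [A1]. To *twist* along an embedded $W_n$ is to cut it out and reglue it by $f_n$. By Freedman's theorem this preserves the homeomorphism type. The embedding is *effective* if the twist changes the diffeomorphism type.

**Known results.** Akbulut [A2] found an explicit cork of $X_9$. Akbulut and Yasui [AY] found one for a non-standard manifold with $b_2=9$. To my knowledge, the smallest standard manifold for which an explicit cork was known is given by the following theorem.

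**Theorem A** (Wakamaki [W]). *The cork $(W_2,f_2)$ has an effective embedding in $X_8$.*

The only proof I know is the original one, which takes some thirty figures. It draws a complete Kirby diagram of an exotic $X_8$ from Yasui's construction [Y] and finds $W_2$ in it by handle moves. It then reduces the twisted diagram to one of $X_8$ by a further long sequence of moves.

**What is new.** We prove Theorem A in three steps.

1. Two tangencies between spheres, of orders 3 and 2, produce a copy of $W_2$ (Lemma 1).
2. Consequently, if a rational blowdown chain has three suitable extra spheres attached, then its rational blowdown is a $W_2$-twist of an *ordinary* blowdown (Proposition 2). So one side of the twist is standard by construction.
3. Two cuspidal cubics and a line give such a configuration (Section 5).

As in [W], exoticness comes from the standard Seiberg–Witten formulas, and we give the short computation in full. No result of [W] and no previously constructed exotic manifold is used.

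The method also gives the following statement, which appears to be new.

**Theorem B.** *Both $(W_1,f_1)$ and $(W_2,f_2)$ have effective embeddings in $X_8$ and in $X_7$.*

**Credit.** Two devices come from [AY, §§4–5] and also appear in [W]: performing a rational blowdown by first adding a $\mathbf{CP}^2$, and moving a dot across a Hopf link. In [W] too, the 2-handle of the cork arises from a slide over a $(-1)$-framed handle. Our tree of $(-2)$-spheres is the one in Park's construction [P], and our $(-9)$-sphere has the homology class used by Yasui [Y].

## 2. Definitions

Everything is smooth, 4-manifolds are oriented, and a *sphere* is an embedded 2-sphere. Two spheres *meet once* if their intersection is a single transverse point. We write $\nu$ for a regular neighbourhood.

Two surfaces have *contact of order $m$* at a point if they are $\{w=0\}$ and $\{w=z^m\}$ in some oriented local coordinates $(z,w)\in\mathbf C^2$. A small round 3-sphere about that point meets them in the right-handed torus link $T(2,2m)$.

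**The corks.** The cork $W_n$ is introduced by a picture in [AY, Figure 1]; see also [DHM, §5.4]. We work with the following two-bridge description. Let $\sigma_i$ denote the right-handed generators of the 4-strand braid group. Let $L_n$ be the plat closure of
$$\sigma_2^{\,2n+2}\,\sigma_1^{-1}\,\sigma_2^{\,2n}.$$
Thus two unknots twist about each other in two boxes, with $n+1$ and $n$ full twists, and one of them has a half twist between the boxes.

The manifold $W_n$ is $L_n$ with a dot on one component and framing $0$ on the other. The involution $f_n$ is induced by the symmetry of $L_n$ exchanging its components. So twisting along $W_n$ exchanges the dot and the $0$.

**Rational blowdown** ([FS], [GS, §8.5]). Let $C_p$ be the linear plumbing of $p-1$ spheres with squares $-2,\dots,-2,-p-2$. Let $B_p$ be the link $T(2,2p)$ with a dot on one component and framing $p-1$ on the other. The rational blowdown replaces $C_p$ by $B_p$. The result does not depend on the gluing.

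**Surgery.** For a sphere $A\subset Z$ of square $0$, let $Z_A$ be the result of replacing $\nu A=S^2\times D^2$ by $D^3\times S^1$. If $A$ is the sphere defined by a $0$-framed unknot, this replaces the $0$ by a dot [GS, §5.4].

Suppose a sphere $A'$ meets $A$ once. Then $\nu(A\cup A')$ is given by a Hopf link, and the surgery turns it into a cancelling pair of handles. By Cerf's theorem a 4-ball can be glued in only one way. Hence:

> $(*)$ If $A^2=0$ and $A'$ meets $A$ once, then $Z_A$ is obtained from $Z$ by replacing $\nu(A\cup A')$ with a 4-ball. If also $A'^2=0$, then $Z_A\cong Z_{A'}$.

## 3. Two tangencies give the cork

**Lemma 1.** *Let $D,G,P,Q$ be spheres in a 4-manifold $Z$, with squares $0,0,1,-1$ respectively. Suppose that:*

* *$D\cap P$ is one point, with contact of order $3$;*
* *$D\cap Q$ is one point, with contact of order $2$;*
* *$Q$ is disjoint from $P$ and $G$;*
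* *$G$ is transverse to $D$, and meets $P$ once, at a point not on $D$.*

*Then $Z_D$ is obtained from $Z_G$ by twisting along a copy of $W_2$. The same holds for $W_1$.*

*Proof.* Join the two contact points by an arc in $D\setminus G$. Let $\mathcal B$ be the 4-ball made of small round balls about these points and a thin neighbourhood of the arc. It misses $G$ and meets each of $D,P,Q$ in a disc. The disc $D\cap\mathcal B$ is unknotted.

The boundaries $d,a,b$ of these three discs form the link $T(2,6)\#T(2,4)$, summed along $d$. This sum is unambiguous, because torus links are invertible. It is the plat closure of
$$\sigma_2^6\;\epsilon\;\sigma_2^4,$$
where $\epsilon$ is the tangle that replaces strands 1 and 2 by a cup and a cap. The circle $d$ runs along strands 3 and 4. The circles $a$ and $b$ lie on opposite sides of $\epsilon$, so $\operatorname{lk}(a,b)=0$.

Outside $\mathcal B$, the spheres $D,P,Q$ are three disjoint discs. These thicken to 2-handles attached to $\mathcal B$ along $d,a,b$, with framings $0,1,-1$.

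Slide $a$ over $b$ along the half-twisted band that turns $\epsilon$ into $\sigma_1^{-1}$, and then disregard the handle on $b$. The new attaching circle $s$ has framing $1-1=0$, and $d\cup s=L_2$. Let $S\subset Z$ be the sphere defined by the $0$-framed unknot $s$.

Surgery on $D$ puts a dot on $d$, while surgery on $S$ puts a dot on $s$. So $Z_D$ is obtained from $Z_S$ by twisting along $W_2$.

The spheres $S$ and $P$ agree outside a small neighbourhood of $\mathcal B\cup Q$, and this neighbourhood misses $G$. Therefore $S$ meets $G$ once, and $Z_S\cong Z_G$ by $(*)$.

For $W_1$, give the band the opposite half twist. Then $d\cup s$ is the plat closure of $\sigma_2^6\sigma_1\sigma_2^4$. This two-bridge link is $L_1$, because the continued fractions agree:
$$6+\frac1{-1+\frac14}=\frac{14}3=4+\frac1{1+\frac12}.\qquad\blacksquare$$

## 4. A rational blowdown that is a cork twist

**Proposition 2.** *Let $p\ge5$. Suppose a closed 4-manifold $M$ contains a tree of spheres*
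$$
\begin{array}{ccccccccccccc}
F&-&U_1&-&U_2&-&U_3&-&\cdots&-&U_{p-2}&-&U\\
&&&&&&|\\
&&&&&&E
\end{array}
$$
*in which adjacent spheres meet once, and*
$$F^2=-1,\qquad U_i^2=E^2=-2,\qquad U^2=-p-2.$$
*Suppose a further sphere $Q$ of square $-1$ meets $U$ in one point, with contact of order $2$. Assume there are no other intersections among these spheres, except that $F$ may meet $U$ transversally.*

*Let $X$ be obtained from $M$ by successively blowing down $F,U_1,\dots,U_{p-2}$. Let $Y$ be the rational blowdown of $M$ along $C_p=\nu(U_1\cup\dots\cup U_{p-2}\cup U)$.*

*Then $Y$ is obtained from $X$ by twisting along a copy of $W_2$. The same holds for $W_1$.*

*Proof.* We construct $Z,D,G,P$ as in Lemma 1, with $Z_G\cong X$ and $Z_D\cong Y$.

**Step 1: the manifold $Z$.** Blow up the point $F\cap U_1$ with the opposite orientation, obtaining $M\#\mathbf{CP}^2$. This inserts a sphere $V$ of square $+1$ between $F$ and $U_1$, and raises both their squares by one. Let $G$ be the proper transform of $F$. The other spheres keep their names.

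Now blow down $U_1,\dots,U_{p-2}$ in turn, and call the result $Z$. The squares along the chain change as follows.

| Stage | $G$ | $V$ | $U_1$ | $U_2$ | $U_3$ | $U_4,\dots,U_{p-2}$ | $U$ |
|---|---|---|---|---|---|---|---|
| (i) $M\#\mathbf{CP}^2$ | $0$ | $1$ | $-1$ | $-2$ | $-2$ | $-2$ | $-p-2$ |
| (ii) after two blowdowns | $0$ | $3$ | | | $-1$ | $-2$ | $-p-2$ |
| (iii) $Z$ | $0$ | $p-1$ | | | | | $-p-1$ |

In $Z$ the spheres $V$ and $U$ meet once. Orient them so that this intersection is positive, and smooth it. The result is a sphere $D$ with
$$D^2=(p-1)+(-p-1)+2=0.$$

**Step 2: the sphere $P$.** At stage (ii), the normal bundle of $V$ is $\mathcal O(3)$. Choose a thin tubular neighbourhood of $V$ that meets each of $G$ and $U_3$ in one fibre and misses the other spheres. In it let $V'$ be the graph of the section $\varepsilon z^3$, with its single zero placed away from those two fibres. Then $V'$ has square $3$ and meets each of $G$ and $U_3$ once. It meets $V$ in one point, with contact of order $3$.

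The disjoint spheres $V'$ and $E$ each meet $U_3$ once. Join these two points by an arc in $U_3$ that avoids the two neighbours of $U_3$ in the chain. Tube $V'$ to $E$ using the normal circle bundle of $U_3$ over this arc. This gives a sphere $P$ with
$$P^2=3-2=1.$$

The sphere $P$ is disjoint from $U_3,\dots,U_{p-2}$, so it survives unchanged in $Z$. It also misses $U$ and $Q$, and it meets $G$ and $V$ exactly as $V'$ does. Perform the smoothing of Step 1 in a ball that misses $G$, $P$ and $Q$. Then $D,G,P,Q$ satisfy the hypotheses of Lemma 1.

**Step 3: $Z_G\cong X$.** Blowing up and down within a configuration of spheres does not change its complement. Hence
$$Z\setminus\nu(G\cup V)\;\cong\;M\setminus\nu(F\cup U_1\cup\dots\cup U_{p-2})\;\cong\;X\setminus B^4.$$
Since $V$ meets $G$ once, $(*)$ gives $Z_G\cong X$.

**Step 4: $Z_D\cong Y$.** In the same way, $Z\setminus\nu(U\cup V)\cong M\setminus C_p$. It remains to see that surgery on $D$ turns $\nu(U\cup V)$ into $B_p$. This is the last step of the procedure in [AY, §4], and we recall the argument.

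The plumbing $\nu(U\cup V)$ is given by a positive Hopf link $u\cup v$ with framings $-p-1$ and $p-1$. Let $v'$ be the framed push-off of $v$, and let $A$ be the Hopf annulus spanning $u\cup v'$. Up to isotopy, $D$ is $A$ capped off by a disc in each of the two handles.

Slide $u$ over $v$ along a band that cuts across $A$. The new attaching circle $d$ bounds the disc $A\setminus\text{band}$. So $d$ is a $0$-framed unknot, and its sphere is $D$.

The annulus induces the framing $-1$ on $v'$. Thus $v$ winds $(p-1)-(-1)=p$ times around that edge of $A$, and $d\cup v=T(2,2p)$. Putting a dot on $d$ gives $B_p$. $\blacksquare$

## 5. Proof of Theorem A

### The configuration

In $\mathbf{CP}^2$ consider the closures of the affine curves
$$\Gamma_1:\ y^2=x^3,\qquad \Gamma_2:\ (y-1)^2=x^3,\qquad \ell:\ x=1.$$
The cubics are rational, with cusps at $(0,0)$ and $(0,1)$. The affine intersections are all transverse:
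$$\Gamma_1\cap\Gamma_2=\{y=\tfrac12,\ x^3=\tfrac14\},\qquad \Gamma_1\cap\ell=\{(1,\pm1)\},\qquad\Gamma_2\cap\ell=\{(1,0),(1,2)\}.$$

Each of the three curves meets the line at infinity $\Lambda$ only at $o=[0:1:0]$, and is smooth there. By Bézout's theorem, the cubics have contact of order $9-3=6$ with each other at $o$. They have contact of order $3$ with $\Lambda$ and of order $1$ with $\ell$.

**Six blowups at infinity.** Blow up $o$. Then blow up five more times, each time at the point where the two cubics meet the newest exceptional curve. Name the exceptional curves, in order of creation,
$$U_5,\ U_4,\ U_3,\ U_2,\ U_1,\ F.$$
They form a chain with squares $-2,-2,-2,-2,-2,-1$. The contact orders show how the other curves meet this chain:

* $\ell$ meets only $U_5$, once.
* $\Lambda$ becomes a sphere $E$ of square $1-3=-2$, and meets only $U_3$, once.
* The two cubics meet only $F$, once each, at different points.

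In particular $E$ is now disjoint from $\Gamma_1$, $\Gamma_2$ and $\ell$.

**Eight affine blowups.** Blow up the two cusps, the three affine points of $\Gamma_1\cap\Gamma_2$, and the points $(1,-1)$, $(1,2)$, $(1,3)$. Call the resulting surface $M$. It is diffeomorphic to $X_{14}$.

The curves $\Gamma_1,\ell,\Gamma_2$ now form a chain of three embedded spheres, meeting at $(1,1)$ and $(1,0)$. Their squares are
$$\Gamma_i^2=9-6-4-3-1=-5,\qquad \ell^2=1-1-3=-3.$$
Smooth these two intersection points. This gives a sphere $U$ with
$$U^2=-5-3-5+4=-9.$$

Let $Q$ be the exceptional curve over $(0,0)$. In the chart $y=tx$ we have $Q=\{x=0\}$ and $U=\{x=t^2\}$. So $Q$ meets $U$ in one point, with contact of order $2$.

Thus Proposition 2 applies with $p=7$. Blowing down $F,U_1,\dots,U_5$ undoes the six blowups at infinity, so $X=X_8$. Therefore **the rational blowdown $Y$ of $M$ is obtained from $X_8$ by twisting along $W_2$**, and also by twisting along $W_1$.

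### The twist is effective

We use three standard facts about the small-perturbation Seiberg–Witten invariants $SW_{N,H}(K)$. Here $N$ is closed and simply connected with $b^+=1$, the class $K$ is characteristic, and $H$ satisfies $H^2>0$ and $K\cdot H\ne0$. The facts go back to [KM] and [FS], and are collected in this form in [Y, §§4–5].

1. *Vanishing.* If $h$ is the class of a line, then $SW_{X_n,h}\equiv0$. For $n\le9$, $SW_{X_n,H}\equiv0$ for every $H$.
2. *Wall crossing.* Suppose $K^2=2\chi(N)+3\sigma(N)$, $H\cdot H'>0$ and $K\cdot H'<0<K\cdot H$. Then $SW_{N,H}(K)=SW_{N,H'}(K)\pm1$.
3. *Rational blowdown.* Let $N'$ be a simply connected rational blowdown of $N$ along $C_p$. Suppose $K$ vanishes on the $(-2)$-spheres of $C_p$ and takes the value $\pm p$ on its last sphere. Then $N'$ has a characteristic class $K'$ with $SW_{N',H}(K')=SW_{N,H}(K)$ for every $H$ orthogonal to $C_p$.

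The next lemma is the usual way of combining them; compare [Y, §5].

**Lemma 3.** *Let $M$ be an iterated blowup of $\mathbf{CP}^2$, with canonical class $K$ and line class $h$. Let $U_1,\dots,U_{p-2},U$ be the spheres of a copy of $C_p$ in $M$, with consecutive intersection numbers $+1$. Suppose $K\cdot U_i=0$ and $K\cdot U=p$. Put*
$$H=pK+\sum_{i=1}^{p-2}iU_i+(p-1)U.$$
*If $K^2+p-1>0$ and $H\cdot h>0$, then the rational blowdown $Y$ is not diffeomorphic to any $X_n$ with $n\le9$.*

*Proof.* We have
$$H\cdot U_i=(i-1)-2i+(i+1)=0,\qquad H\cdot U=p^2+(p-2)-(p-1)(p+2)=0.$$
So $H$ is orthogonal to $C_p$. Moreover
$$K\cdot H=p(K^2+p-1)>0,\qquad H^2=p\,K\cdot H>0.$$
Since $K\cdot h=-3$, facts 1 and 2 give $SW_{M,H}(K)=\pm1$.

If $Y\cong X_n$ with $n\le9$, then $Y$ is simply connected, and fact 3 gives it a nonzero invariant. This contradicts fact 1. $\blacksquare$

In our configuration $p=7$ and $K^2=9-14=-5$, so $K^2+p-1=1$. The adjunction formula gives $K\cdot U_i=0$ and
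$$K\cdot U=K\cdot(\Gamma_1+\ell+\Gamma_2)=3+1+3=7.$$
Finally $U_i\cdot h=0$ and $U\cdot h=7$, so $H\cdot h=-21+42>0$.

By Lemma 3, $Y\not\cong X_8$. This proves Theorem A, and also Theorem B for $X_8$. $\blacksquare$

## 6. Addendum: the case $X_7$

This section completes Theorem B and is not needed for Theorem A. Only the curves change.

Take the three nodal cubics $y^2=x^3+tx+1$ with $4t^3=-27$. Any two meet transversally at $(0,\pm1)$ and nowhere else in the affine plane. So they have contact of order $7$ at $o$.

Blow up six times over $o$ as before, obtaining $F,U_1,\dots,U_5$ and $E$. Also blow up the points $(0,\pm1)$ and the three nodes. The line $x=0$ becomes a $(-2)$-sphere $U_6$. It meets $U_5$ once, and misses the cubics and the rest of the tree. The cubics become three embedded spheres, which meet one another only in an ordinary triple point on $F$.

In local holomorphic coordinates the triple point is $z^3+w^3=0$. Replace it by $z^3+w^3+\varepsilon z^2=0$, which is a pair of pants with one ordinary cusp. Translate this piece slightly, so that it is transverse to $F$ and its cusp is off $F$. Blow up the cusp, and let $Q$ be the exceptional curve. The three cubics have now merged into one embedded sphere $\Sigma$, which has contact of order $2$ with $Q$.

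The exceptional sphere over $(0,1)$ meets $U_6$ once, and meets $\Sigma$ transversally in three points. Blow up two of these three points and smooth the third. This gives a sphere $U$ in a surface $M\cong X_{14}$.

Let $e_1,\dots,e_6$ be the exceptional classes over $o$. Let $e_7$ and $e_8$ be those over $(0,1)$ and $(0,-1)$, and let $e_9,\dots,e_{14}$ be the rest. Then
$$[U]=9h-3(e_1+\dots+e_8)+e_7-2(e_9+\dots+e_{14}),$$
so $U^2=-10$ and $K\cdot U=8$.

Proposition 2 applies with $p=8$. Blowing up two points of $\mathbf{CP}^2$ and blowing down the line through them gives $S^2\times S^2$. Hence
$$X\cong(S^2\times S^2)\#6\overline{\mathbf{CP}^2}\cong X_7.$$
Lemma 3 also applies, since $K^2+p-1=2$ and $H\cdot h=-24+6+63>0$. So the twists along $W_1$ and $W_2$ are effective. $\blacksquare$
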